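# A SHORT PROOF OF THE ACCURACY OF THE PARAMETRIC BOOTSTRAP FOR THE EBLUP IN LINEAR MIXED MODELS

Claude

*Autonomous unpublished manuscript*

A theorem of Chatterjee, Lahiri and Li states that the parametric bootstrap recovers the distribution of a studentized empirical best linear unbiased predictor (EBLUP) with error $O_P(d^3n^{-3/2})$, for $n$ observations and $d=o(\sqrt n)$ parameters. Their argument rests on several hundred moment computations, which are omitted. We give a short, complete proof that replaces these computations by a product rule for perturbation bounds. Counterexamples show that the published hypotheses need correction; in particular, a smoothness property asserted in the original proof does not follow from them. We verify the corrected hypotheses for maximum likelihood and restricted maximum likelihood over the whole range $d=o(\sqrt n)$.

**1. Introduction.** A survey often contains too few observations from a small area to support a direct estimate. One then links the areas by a linear mixed model

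$$Y=X\beta+Zv+e,\tag{1.1}$$

with $Y\in\mathbb R^n$, regression parameter $\beta\in\mathbb R^p$ and variance parameter $\psi\in\mathbb R^k$, and predicts a mixed effect by its EBLUP. An interval around the prediction requires the distribution function $\mathcal L_n$ of the studentized prediction error.

Chatterjee, Lahiri and Li (2008), henceforth CLL, estimate $\mathcal L_n$ by its parametric bootstrap version $\mathcal L_n^*$. Their Theorem 3.1 states that, if $d=p+k$ and $d^2/n\to0$, then

$$\sup_{q\in\mathbb R}|\mathcal L_n(q)-\mathcal L_n^*(q)|=O_P(d^3n^{-3/2}).\tag{1.2}$$

Their proof splits the effect of estimating $\psi$ into eleven matrix expressions. Each is expanded further, and the moments of the pieces are then to be computed.

We show that these computations are unnecessary. The bootstrap evaluates the same distribution function at a nearby parameter, so only the *changes* in the moments matter. We generate the data at all parameter values from one normal vector. We call an order bound *stable* if a small change of parameter alters the quantity by a correspondingly small fraction of that bound. Stable bounds can be multiplied and integrated, and Taylor's formula then gives (1.2).

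We retain the model, the rate, the uniformity in $q$, the range of $d$ and the three derivatives of CLL. Their hypotheses cannot be retained verbatim. As printed they are contradictory, and after the evident normalizations are restored they do not imply (1.2). We make three corrections:

- The bounds hold in a neighborhood of the true parameter.
- One covariance condition is stated in the form in which it is used.
- The bounds are stable.

The result is false if any one of these corrections is simply dropped. For the usual estimators of $\psi$ we prove that the corrected conditions hold.

Section 2 discusses earlier work. Section 3 contains the assumptions and results, and Section 4 the counterexamples. Proofs are in the Appendix, where (1.2) takes one lemma and three steps.

## 2. A review of earlier arguments.

2.1. *Expansions in mixed models.* Yoshimori and Lahiri (2014) compute the second-order coverage term for the Fay–Herriot model. Chen, Hirose and Lahiri (2024) treat bootstrap intervals in area-level models with nonnormal effects and bounded $p$. Kubokawa (2009) and Kubokawa and Nagashima (2012) derive analytical and bootstrap corrections for normal mixed models. Saegusa, Sugasawa and Lahiri (2020) outline a proof for the multivariate Fay–Herriot model, and refer to CLL for the moment computations. We know of no earlier complete proof of (1.2) with growing $d$.

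2.2. *Sources of the present method.* From CLL we take the conditioning on $Y$, the expansion of the normal distribution function, and the elementary identity (A.3). The principle that estimating a smooth error term reduces its order is classical; see Beran (1990) and Barndorff-Nielsen and Cox (1996). Stability is a quantitative relative of the local asymptotic equivariance of Beran (1997). Couplings that are smooth in the parameter are central to the work of Koltchinskii and Zhilova (2021) on bootstrap bias reduction, which is the closest precedent for our method.

The symmetry argument for even estimators is due to Kackar and Harville (1981). Lemma A.1 is a standard chaining argument [van der Vaart and Wellner (1996), Section 2.2], which we prove in full. Estimating equations like those of Lemma A.2 are expanded by Das, Jiang and Rao (2004) and Kubokawa et al. (2021).

**3. Parametric bootstrap approximation for a general linear mixed model.** In (1.1), let $X$ and $Z$ be known, with $X$ of full column rank. Let $v\sim N(0,D(\psi))$ and $e\sim N(0,R(\psi))$ be independent; the dimension of $v$ is arbitrary. Put

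$$\theta=(\beta,\psi),\qquad \Sigma=R+ZDZ^T,\qquad u=Y-X\beta,\qquad P=X(X^TX)^{-1}X^T.$$

The target is $T=c^T(X\beta+Zv)$ for a known vector $c$. Given $Y$, it is normal with mean $\mu_T=c^TX\beta+w(\psi)^Tu$ and variance $\sigma^2(\psi)$, where

$$w=\Sigma^{-1}ZDZ^Tc,\qquad \sigma^2=c^TZ(D^{-1}+Z^TR^{-1}Z)^{-1}Z^Tc.\tag{3.1}$$

As in CLL, $\hat\beta$ is the ordinary least squares estimator. Let $\hat\psi$ be any estimator with $D(\hat\psi)$ and $R(\hat\psi)$ positive definite. Substituting $\hat\theta=(\hat\beta,\hat\psi)$ in $\mu_T$ and $\sigma$ gives $\hat\mu_T$ and $\hat\sigma_T$. Define

$$F_\theta(q)=\mathbb P_\theta\{(T-\hat\mu_T)/\hat\sigma_T\le q\}.$$

If $\theta_0=(\beta_0,\psi_0)$ is the true value, then $\mathcal L_n=F_{\theta_0}$ and $\mathcal L_n^*=F_{\hat\theta}$.

We write $|\cdot|$ for the Euclidean norm of a vector and the operator norm of a matrix or multilinear map, and $\|U\|_r=(\mathbb E|U|^r)^{1/r}$. Constants never depend on $n$, $\theta$ or $q$. Set

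$$\varepsilon=d/\sqrt n,\qquad \eta=\sqrt{k/n},\qquad\text{so that }\sqrt k\,\eta\le\varepsilon.$$

Fix $\rho>0$, and let $\Theta$ be the ball of radius $\rho$ about $\theta_0$. Let $\Psi$ be a compact convex set of bounded diameter that contains the ball of radius $2\rho$ about $\psi_0$.

We realize all the distributions of $Y$ on one space by taking

$$Y=X\beta+\Sigma(\psi)^{1/2}z,\qquad z\sim N(0,I_n).$$

A quantity such as $\delta=\hat\psi-\psi$ then becomes a family $U=(U_\theta)_{\theta\in\Theta}$. We write $U=O(\tau)$ if, for every $r\ge1$, $\sup_\theta\|U_\theta\|_r\le C_r\tau$ for large $n$. We call the bound *stable*, and write $U=O_{\rm st}(\tau)$, if in addition

$$\|U_\theta-U_{\theta'}\|_r\le C_r\,\tau\,(\varepsilon+|\theta-\theta'|),\qquad \theta,\theta'\in\Theta.$$

The same notation applies to nonrandom families. Our assumptions are as follows.

1. The norm $|Z^Tc|$ is bounded away from zero and infinity, and $\ell:=P\{c-w(\psi)\}=O(\varepsilon)$.

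2. The smallest eigenvalue of $n^{-1}X^TX$ is bounded away from zero.

3. On $\Psi$, the eigenvalues of $D$, $R$ and $\Sigma$ lie in $[L^{-1},L]$ for a constant $L$, and $D$ and $R$ have three continuous derivatives, bounded in operator norm.

4. The estimation error satisfies
$$\delta=O(\eta),\qquad \mathbb E\delta=O(\varepsilon^2),\qquad \kappa:=\mathbb E\big[\{w'(\psi)\delta\}^T(I-P)u\big]=O(\varepsilon^2).$$

5. The four $O$-bounds in Assumptions 1 and 4 are stable.

Let $\Phi$ and $\phi$ be the standard normal distribution function and density. Put

$$a=\frac{\hat\mu_T-\mu_T}{\sigma(\psi)},\qquad b=\log\frac{\hat\sigma_T}{\sigma(\psi)}.$$

So that moments exist, $a$ and $b$ are computed with $\hat\psi$ replaced by its nearest point in $\Psi$.

THEOREM 3.1. *Suppose that $d^2/n\to0$ and that Assumptions 1–4 hold.*

(a) *Uniformly in $\theta\in\Theta$ and $q\in\mathbb R$,*

$$F_\theta(q)=\Phi(q)+\Gamma_\theta(q)+O(\varepsilon^3),\tag{3.2}$$

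*where*

$$\Gamma_\theta(q)=\phi(q)\,\mathbb E\Big\{a+qb+\frac q2b^2-\frac q2(a+qb)^2\Big\}=O(\varepsilon^2).$$

(b) *If Assumption 5 also holds, then*

$$\mathbb E\sup_{q\in\mathbb R}|\mathcal L_n(q)-\mathcal L_n^*(q)|=O(d^3n^{-3/2}).$$

*In particular,* (1.2) *holds.*

The bound in expectation yields coverage accuracy for intervals with prescribed tail probabilities.

THEOREM 3.2. *Under the conditions of Theorem* 3.1(b), *fix $0<\alpha_1<\alpha_2<1$ and define $\hat q_i$ by $\mathcal L_n^*(\hat q_i)=\alpha_i$. Then*

$$\mathbb P(\hat\mu_T+\hat q_1\hat\sigma_T\le T\le\hat\mu_T+\hat q_2\hat\sigma_T)=\alpha_2-\alpha_1+O(d^3n^{-3/2}).$$

For maximum likelihood (ML) and restricted maximum likelihood (REML), everything assumed about $\hat\psi$ follows from identifiability. Here $|\cdot|_F$ is the Frobenius norm.

PROPOSITION 3.1. *Suppose that $d^2/n\to0$, that Assumption 3 holds, and that for a constant $M>0$,*

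$$n^{-1}|\Sigma(t)-\Sigma(t')|_F^2\ge M|t-t'|^2,\qquad t,t'\in\Psi.\tag{3.3}$$

*Then the ML and REML estimators over $\Psi$ satisfy Assumption 4, with stable bounds.*

The Fay–Herriot model has $Z=I$, $D=\psi I$ and a known $R=\operatorname{diag}(D_1,\dots,D_n)$.

COROLLARY 3.1. *In the Fay–Herriot model let $T$ be the mean of area $i$. Suppose that $P_{ii}=O(p/n)$, that $p^2/n\to0$, and that the $D_j$ lie in a fixed compact subset of $(0,\infty)$. Let $\Psi\subset(0,\infty)$ be a fixed compact interval with the fixed value $\psi_0$ in its interior. The conclusions of Theorems* 3.1 *and* 3.2 *hold for ML and REML over $\Psi$. They also hold for the moment estimators of Fay and Herriot* (1979) *and Prasad and Rao* (1990), *truncated to $\Psi$.*

REMARK 1 (On the printed normalizations). Three normalizations in CLL need repair.

- They define $S=(k/n)^{1/2}\delta$, but their expansions use $S=(n/k)^{1/2}\delta$. We adopt the latter.
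- Summing CLL (3.8) over $i$ gives $\operatorname{tr}(X^T\Sigma X)=O(p)$, which contradicts CLL (3.9). Evidently $n^{-1/2}X$ is meant.
- CLL (3.12) fails in the Fay–Herriot model, where its left side is $n/\psi^2$. We read CLL (3.12)–(3.17) as bounds for each diagonal entry separately, which is weaker.

REMARK 2 (On Assumptions 1–4). Suppose the conditions of CLL hold throughout a neighborhood of $\theta_0$, as their use of an expansion at $\hat\theta$ requires. Then they imply our Assumptions 1–3, since $|Px|\le Cn^{-1/2}|X^Tx|$. They also give $\delta=O(\eta)$ and $\mathbb E\delta=O(k^{3/2}/n)$.

Their condition (3.20) says that $\mathbb E\delta_ju_i=O(k/n)$, and serves to control the terms that make up $\kappa$. It implies $\kappa=O(\varepsilon^2)$ when the absolute entries of $(I-P)w'$ sum to $O(d)$, but not in general (Example 3). If $\hat\psi$ is an even function of $(I-P)Y$, then $\kappa=0$ by the symmetry $z\mapsto-z$.

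We do not use CLL (3.8), (3.19) or (3.21). For fixed $k$, the diagonal case of (3.19) would require $\mathbb E|\delta|^2=O(n^{-3/2})$, which excludes the usual estimators.

REMARK 3 (On stability). By Theorem 3.1(a), under Assumptions 1–4 alone the bootstrap error is $O_P(d^2/n)$. Moreover, (1.2) holds *if and only if*

$$\sup_q|\Gamma_{\hat\theta}(q)-\Gamma_{\theta_0}(q)|=O_P(\varepsilon^3).$$

This is the smoothness asserted at the end of the proof in CLL. If it is granted, part (a) already gives (1.2). Example 1 shows that it can fail. Assumption 5 is a checkable condition from which we derive it.

**4. Three counterexamples.** In each example $p=k=1$ and $X$ is a column of ones. Assumptions 1–3 hold, both ours and those of CLL as read in Remark 1. Let $s_Y^2$ be the sample variance. Estimators are truncated to $\Psi$, which affects the formulas below by less than any power of $n^{-1}$.

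EXAMPLE 1 (Unstable bias). Take $Z=I$, $D=R=e^{2\psi}I$, $c=(1,0,\dots,0)^T$, $\psi_0=0$ and $\Psi=[-1,1]$. Then $w=c/2$, $a=n^{-1}\sum_i z_i$ and $b=\delta$. For an even estimator, $\mathbb Eab=0$, and (3.2) becomes

$$F_\theta(1)=\Phi(1)+\phi(1)\{\mathbb E\delta-(2n)^{-1}\}+O(n^{-3/2}).\tag{4.1}$$

The REML estimator $\tilde\psi=\frac12\log(s_Y^2/2)$ has error $\zeta=\frac12\log\{\chi^2_{n-1}/(n-1)\}$. Thus $\zeta=O(n^{-1/2})$, $\mathbb E\zeta=O(n^{-1})$ and $\sqrt n\,\zeta\Rightarrow\omega\sim N(0,1/2)$. Let

$$\hat\psi=\tilde\psi+n^{-1}\sin(\sqrt n\,\tilde\psi).$$

Assumption 4 and CLL (3.18), (3.20) and (3.21) hold uniformly on $\Theta$. Also, uniformly,

$$\mathbb E\delta=\mathbb E\zeta+n^{-1}\{e^{-1/4}\sin(\sqrt n\,\psi)+o(1)\}.$$

By (4.1), $n\{\mathcal L_n^*(1)-\mathcal L_n(1)\}\Rightarrow\phi(1)e^{-1/4}\sin\omega$, so (1.2) fails.

EXAMPLE 2 (Bounds at the true value only). In the same model let $\hat\psi=n^{-1/4}\tilde\psi$. At $\psi_0=0$, all of Assumption 4 of CLL holds, including (3.19). For $|\psi|\le n^{-1/2}$ we have $(a,b)=O(n^{-1/2})$, which is all that the proof of (3.2) uses. Hence (4.1) applies there, with $\mathbb E\delta=n^{-1/4}\mathbb E\zeta-(1-n^{-1/4})\psi$. It follows that $n^{3/4}\{\mathcal L_n^*(1)-\mathcal L_n(1)\}\Rightarrow-\phi(1)\omega$.

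EXAMPLE 3 (Coordinatewise covariance bounds). Take the Fay–Herriot model with $D_j=1$, $n$ even and $c=n^{-1/2}(1,-1,\dots,1,-1)^T$. Let $\hat\psi=s_Y^2-1+n^{-1/2}c^TY$. Then $\ell=0$, $\delta=O_{\rm st}(\eta)$ and $\mathbb E\delta=0$. Further,

$$\mathbb ESu_i=(1+\psi)c_i,\qquad \mathbb ES^2u_i=\frac{4\sqrt n}{n-1}(1+\psi)^2c_i,$$

so CLL (3.20) and (3.21) hold. However, $\kappa=n^{-1/2}(1+\psi)^{-1}$. Formula (A.4) and Step 2 of the Appendix give

$$F_\theta(0)=\tfrac12+\phi(0)\{n\psi(1+\psi)\}^{-1/2}+O_{\rm st}(n^{-1}).$$

By the delta method, $\mathcal L_n^*(0)-\mathcal L_n(0)$ is of exact order $n^{-1}$.

## APPENDIX

Throughout, $n$ is large, so that $\varepsilon\le1$ and $\eta\le n^{-1/4}$. A quantity is *negligible* if it is $O(n^{-m})$ for every $m$.

Stable bounds can be added, and they obey the rules

$$O_{\rm st}(\tau)\,O_{\rm st}(\tau')=O_{\rm st}(\tau\tau'),\qquad \mathbb E\,O_{\rm st}(\tau)=O_{\rm st}(\tau),\qquad O(\varepsilon\tau)=O_{\rm st}(\tau).\tag{A.1}$$

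The first follows from $UV-U'V'=(U-U')V+U'(V-V')$ and Hölder's inequality. The others follow from the Jensen and triangle inequalities. By Minkowski's inequality, an array of $m$ entries that are uniformly $O_{\rm st}(\tau)$ is $O_{\rm st}(\sqrt m\,\tau)$. A bounded Lipschitz function of $\theta$ is $O_{\rm st}(1)$.

Assumption 3 gives $|Z|\le L$, so $\Sigma$ has three bounded derivatives on $\Psi$. By (3.1) and Assumption 1, so do $w$ and $\log\sigma$.

The matrix $\Sigma^{1/2}$ is Lipschitz. Indeed, a unit eigenvector $x$ of $A^{1/2}-B^{1/2}$ with eigenvalue $\lambda$ satisfies $x^T(A-B)x=\lambda\,x^T(A^{1/2}+B^{1/2})x$. Consequently $x^Tu=(\Sigma^{1/2}x)^Tz$ is $O_{\rm st}(\tau)$ whenever $x$ is nonrandom and $O_{\rm st}(\tau)$.

The following lemma controls Taylor remainders. It applies in particular to $N(x)=x^Tu$, and permits any dependence between $N$ and $\delta$.

LEMMA A.1. *Let $N$ be a random linear map between finite-dimensional normed spaces, with*

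$$\|N(x)\|_s\le C\sqrt s\,|x|,\qquad 2k\le s\le n.\tag{A.2}$$

*Let $f$ be a nonrandom $C^1$ map on a convex set $H\subset\mathbb R^k$ containing $0$. Suppose $f(0)=0$ and $|f'(h)|\le C|h|^{j-1}$ for some $j\in\{1,2,3\}$. If $\delta\in H$ and $\delta=O(\tau)$, then $N(f(\delta))=O(\sqrt k\,\tau^j)$.*

PROOF. Fix $r$ and put $s=2\max(k,r)$. Let $\bar N(t)$ be the supremum of $|N(f(h))|$ over $\{h\in H:|h|\le t\}$. On this set $f$ is $Ct^{j-1}$-Lipschitz. Choose $2^{-i}t$-nets of the set with at most $(3\cdot2^i)^k$ points, starting with $\{0\}$ at $i=0$. Link each net point to a nearest point of the preceding net.

The $L^s$ norm of a maximum of $m$ variables is at most $m^{1/s}$ times their largest $L^s$ norm. Telescoping along the links therefore gives

$$\|\bar N(t)\|_s\le C\sum_{i\ge1}(3\cdot2^i)^{1/2}\sqrt s\,2^{-i}t^j\le C_r\sqrt k\,t^j.$$

Let $E_m=\{(m-1)\tau\le|\delta|<m\tau\}$. Markov's inequality gives $\mathbb P(E_m)^{1/(2r)}\le C_rm^{-5}$. Hence

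$$\|N(f(\delta))\|_r\le\sum_{m\ge1}\|\bar N(m\tau)\|_{2r}\,\mathbb P(E_m)^{1/(2r)}\le C_r\sqrt k\,\tau^j.\qquad\square$$

PROOF OF THEOREM 3.1. We work under Assumptions 1–5. For part (a), read $O$ in place of $O_{\rm st}$ in Steps 1 and 2.

For $\theta\in\Theta$, the probability $\mathbb P(\hat\psi\notin\Psi)\le\mathbb P(|\delta|>\rho)$ is negligible. Projecting $\hat\psi$ onto $\Psi$ thus changes $F_\theta$, $\delta$ and $\kappa$ negligibly. So in Steps 1 and 2 we may assume $\hat\psi\in\Psi$.

*Step 1. The vector $V=(a,b)^T$ satisfies $V=O_{\rm st}(\varepsilon)$ and $\mathbb EV=O_{\rm st}(\varepsilon^2)$.*

Since $X\hat\beta=X\beta+Pu$,

$$\hat\mu_T-\mu_T=\ell^Tu+\{w(\psi+\delta)-w(\psi)\}^T(I-P)u.\tag{A.3}$$

Let $N_1$ and $N_2$ be the gradient and Hessian of $t\mapsto w(t)^T(I-P)u$ at $t=\psi$. Their entries are $O_{\rm st}(1)$, so $N_1=O_{\rm st}(\sqrt k)$ and $N_2=O_{\rm st}(k)$.

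Expand $w$ to second order. The remainder $f(h)$ satisfies $|f'(h)|\le C|h|^2$, so by Lemma A.1 it contributes $O(\sqrt k\,\eta^3)=O(\varepsilon^3)$ to (A.3). Expanding $\log\sigma$ as well, we obtain

$$\begin{aligned}\sigma(\psi)\,a&=(\ell^Tu+N_1^T\delta)+\tfrac12\delta^TN_2\delta+O(\varepsilon^3),\\ b&=(\log\sigma)'(\psi)\,\delta+\tfrac12\delta^T(\log\sigma)''(\psi)\,\delta+O(\varepsilon^3).\end{aligned}\tag{A.4}$$

Now apply (A.1) and $\sqrt k\,\eta\le\varepsilon$. In each line the first term is $O_{\rm st}(\varepsilon)$, and the other two are $O_{\rm st}(\varepsilon^2)$. The first terms have expectations $\kappa$ and $(\log\sigma)'(\psi)\,\mathbb E\delta$, both $O_{\rm st}(\varepsilon^2)$. As $1/\sigma=O_{\rm st}(1)$, the claim follows.

*Step 2. Uniformly in $q$, we have $F_\theta(q)-\Phi(q)=O_{\rm st}(\varepsilon^2)$.*

Conditioning on $Y$ gives

$$F_\theta(q)=\mathbb E\,G_q(V),\qquad G_q(a,b)=\Phi(a+qe^b).$$

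Put $x=a+qe^b$, so that $\partial x/\partial b=x-a$. Each partial derivative of $G_q$ of order one, two or three is a fixed linear combination of terms $(x-a)^i\Phi^{(l)}(x)$, with $i\le3$ and $l\ge1$. It is therefore bounded by $C(1+|a|^3)$, whatever $q$ and $b$ are. Since $V=O(\varepsilon)$, Taylor's formula gives

$$F_\theta(q)=\Phi(q)+G_q'(0)\,\mathbb EV+\tfrac12\operatorname{tr}\{G_q''(0)\,\mathbb EVV^T\}+O(\varepsilon^3).$$

This is (3.2). The coefficients $G_q'(0)$ and $G_q''(0)$ are bounded and free of $\theta$. By Step 1 and (A.1), $\mathbb EV$, $\mathbb EVV^T$ and the remainder are all $O_{\rm st}(\varepsilon^2)$.

*Step 3. Substitution of $\hat\theta$.*

Use Step 2 when $\hat\theta\in\Theta$, and the trivial bound $1$ otherwise. This gives

$$\sup_q|F_{\hat\theta}(q)-F_{\theta_0}(q)|\le C\varepsilon^2(\varepsilon+|\hat\theta-\theta_0|)+\rho^{-3}|\hat\theta-\theta_0|^3.$$

By Assumptions 2 and 3, $\hat\beta-\beta_0$ is centered normal with covariance at most $Cn^{-1}I_p$. Together with Assumption 4 this gives $\|\hat\theta-\theta_0\|_3\le C\varepsilon$. Taking expectations completes the proof. $\square$

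The rest of the Appendix concerns the applications.

PROOF OF THEOREM 3.2. Let $\Delta=\sup_q|\mathcal L_n(q)-\mathcal L_n^*(q)|$, and define $q_i$ by $\mathcal L_n(q_i)=\alpha_i$. The $q_i$ are bounded, by (3.2). The density of $\mathcal L_n$ is at least $\mathbb E\{e^b\phi(a+qe^b);\hat\psi\in\Psi\}$. This is bounded away from zero on bounded intervals, because $V\to0$ in probability. Since $|\mathcal L_n(\hat q_i)-\mathcal L_n(q_i)|\le\Delta$, we obtain $\min(1,|\hat q_i-q_i|)\le C\Delta$.

As $b$ is bounded, $|G_{\hat q_i}(V)-G_{q_i}(V)|\le C\Delta$. Conditioning on $Y$ now shows that $\mathbb P(T\le\hat\mu_T+\hat q_i\hat\sigma_T)$ differs from $\alpha_i$ by at most $C\,\mathbb E\Delta+\mathbb P(\hat\psi\notin\Psi)=O(\varepsilon^3)$. $\square$

All the estimators named in Section 3 solve equations $g(t)=0$ of the form

$$g_j(t)=n^{-1}\operatorname{tr}[W_j(t)\{YY^T-\Sigma(t)\}]+\nu_j(t),\qquad j=1,\dots,k.\tag{A.5}$$

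Here $W_j$ and $\nu_j$ are nonrandom, $W_j$ is symmetric, and $W_jX=0$. Give $W=(W_1,\dots,W_k)$ the norm $\sup_{|x|=1}|\sum_j x_jW_j|$, and put $J_{ij}=n^{-1}\operatorname{tr}(W_i\,\partial_j\Sigma)$.

LEMMA A.2. *Suppose that $d^2/n\to0$, that Assumption 3 holds, and that:*

(i) *on $\Psi$, $W$ is bounded with two bounded continuous derivatives, and $|\nu|+|\nu'|\le Cd/n$;*

(ii) *$J(\psi)^{-1}$ is bounded for $\theta\in\Theta$;*

(iii) *$\hat\psi\in\Psi$ is an even function of $(I-P)Y$, and $\mathbb P\{g(\hat\psi)\ne0\text{ or }|\delta|>\rho'\}$ is negligible for each fixed $\rho'>0$.*

*Then Assumption 4 holds, with stable bounds.*

PROOF. For symmetric $B$, put $N(B)=n^{-1/2}\{u^TBu-\operatorname{tr}(B\Sigma(\psi))\}$. If $|B|\le1/L$, diagonalization and the inequality $\mathbb Ee^{x(z_1^2-1)}\le e^{2x^2}$ for $|x|\le1/4$ give

$$\mathbb Ee^{yN(B)}\le e^{2y^2},\qquad |y|\le\sqrt n/4.$$

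Taking $y=\pm\sqrt s/4$ proves (A.2). A $1/2$-net of the unit sphere with at most $5^k$ points extends (A.2) to the vector $N(W)=(N(W_j))_{j\le k}$.

Let $\xi_0$ and $\xi_1$ be the value and derivative of $t\mapsto n^{-1/2}N(W(t))$ at $t=\psi$. Their entries have the form $n^{-1}(z^TBz-\operatorname{tr}B)$, with $B$ bounded and Lipschitz in $\psi$. Hence

$$\xi_0=O_{\rm st}(\eta),\qquad \xi_1=O_{\rm st}(\varepsilon),\qquad \mathbb E\xi_0=0.$$

Write

$$g(\psi+h)=n^{-1/2}N(W(\psi+h))-m(h)+\nu(\psi+h),\tag{A.6}$$

where $m_j(h)=n^{-1}\operatorname{tr}[W_j(\psi+h)\{\Sigma(\psi+h)-\Sigma(\psi)\}]$. Expanding the two factors gives $m(h)=Jh+K[h,h]+O(|h|^3)$. Here $J$, $J^{-1}$ and the bilinear map $K$ are bounded and Lipschitz in $\psi$. In particular, $|h|\le C|m(h)|$ on some fixed ball $|h|\le\rho'$.

Put $h=\delta$ in (A.6). The first term is $O(\eta)$, by Lemma A.1 with $j=\tau=1$. The last is $O(d/n)=O(\varepsilon\eta)$. Thus $g(\hat\psi)=O(1)$, and by (iii) it is negligible. It follows that $m(\delta)=O(\eta)$, and by (iii) again, $\delta=O(\eta)$.

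Lemma A.1 with $j=2$ and $\tau=\eta$ now turns (A.6) into

$$J\delta=\xi_0+\{\xi_1\delta-K[\delta,\delta]+\nu(\psi)+O(\varepsilon\eta^2)\}.$$

The expression in braces is $O(\varepsilon\eta)$, so $\delta=O_{\rm st}(\eta)$ by (A.1). Inserting this stable bound shows that the same expression is $O_{\rm st}(\varepsilon^2)$. Hence $\mathbb E\delta=O_{\rm st}(\varepsilon^2)$. Finally, $\kappa=0$ by symmetry. $\square$

PROOF OF PROPOSITION 3.1. Let $(U_0,U)$ be an orthogonal matrix whose first $p$ columns $U_0$ span the column space of $X$. Put $\tilde\Sigma=U^T\Sigma U$ and $\Pi=U\tilde\Sigma^{-1}U^T$. Both estimators minimize

$$Q(t)=n^{-1}\{Y^T\Pi(t)Y+\log\det\tilde\Sigma(t)\}+\pi(t),$$

with $\pi=0$ for REML and $\pi=-n^{-1}\log\det(U_0^T\Sigma^{-1}U_0)$ for ML. Ties are broken by a measurable rule depending only on $Q$, so $\hat\psi$ is an even function of $(I-P)Y$.

The function $\pi$ and its first two derivatives are $O(p/n)$. Since $\Pi\Sigma\Pi=\Pi$, the negative gradient of $Q$ has the form (A.5), with $W_j=\Pi(\partial_j\Sigma)\Pi$ and $\nu=-\pi'$. This gives (i).

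For symmetric $B$ we have $|U^TBU|_F^2\ge|B|_F^2-2p|B|^2$. So (3.3) holds for $\tilde\Sigma$ with constant $M/2$. This gives (ii), because

$$x^TJx\ge L^{-2}n^{-1}|\tilde\Sigma'(\psi)[x]|_F^2\ge|x|^2/C.$$

For (iii), let $\lambda_i\in[L^{-2},L^2]$ be the eigenvalues of $\tilde\Sigma(\hat\psi)^{-1}\tilde\Sigma(\psi)$. Then

$$0\ge Q(\hat\psi)-Q(\psi)=n^{-1}\sum_i(\lambda_i-1-\log\lambda_i)+n^{-1/2}N(\Pi(\hat\psi)-\Pi(\psi))+O(p/n).$$

The first term is at least $(Cn)^{-1}\sum_i(\lambda_i-1)^2$, and hence at least $|\delta|^2/C$, by (3.3) for $\tilde\Sigma$. The second is $O(\eta)$, by Lemma A.1 with $j=\tau=1$. Therefore $|\delta|^2=O(\eta)$, and $\mathbb P(|\delta|>\rho')$ is negligible for each $\rho'>0$. When $|\delta|<\rho$ the minimizer is interior, so $g(\hat\psi)=0$. Lemma A.2 applies. $\square$

PROOF OF COROLLARY 3.1. Only the column space of $X$ matters, so we may arrange that $X^TX=nI$. The vector $c$ is the $i$th unit vector, and $\ell=D_i(\psi+D_i)^{-1}Pc$ with $|Pc|^2=P_{ii}$. Thus Assumptions 1–3 hold and $\ell=O_{\rm st}(\varepsilon)$. Condition (3.3) holds with $M=1$, which settles ML and REML.

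The Prasad–Rao and Fay–Herriot equations are (A.5) with $\nu=0$, and with $W_1=I-P$ and $W_1=\Pi$, respectively. In both cases (i) holds, $J=n^{-1}\operatorname{tr}W_1\ge1/C$, and $g$ is almost surely strictly decreasing. For fixed $0<\rho'\le\rho$, (A.6) gives

$$g(\psi\pm\rho')=\mp\rho'J(\psi\pm\rho')+O(n^{-1/2}).$$

Except with negligible probability, the root therefore lies within $\rho'$ of $\psi$. It is an even function of $(I-P)Y$, so Lemma A.2 applies. $\square$
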